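\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{example}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gn}[1]{\mathsf{G}_{#1}}
\newcommand{\sn}[1]{\mathsf{S}_{#1}}
\newcommand{\Ox}{(\Omega_x,\Omega_x)}
\newcommand{\One}{\textsc{One}}
\newcommand{\Two}{\textsc{Two}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\res}{\upharpoonright}

\title[Determinacy and classification of tightness games]
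{Determinacy and classification of tightness games with bounded finite selections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the tightness games at a point $x$, the first player repeatedly offers a set that clusters at $x$, and the second player tries to build another such set out of a limited number of points from each offer. Aurichi, Bella and Dias showed that different constant limits give different games.

We determine all the ways in which these games and their selection principles can behave together, both in arbitrary spaces and in compact spaces of countable tightness. There is exactly one constraint beyond the known implications: if the second player has a winning strategy with arbitrary finite selections, then all of the games are determined. We also show that a winning strategy with a constant limit implies productive countable tightness, and we compute the least such limit in products and in topological groups. Finally, we prove that the Rothberger and $k$-Rothberger games are equivalent without any separation axiom.
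\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be a point of a topological space $X$, and put $\Omega_x=\{A\subseteq X:x\in\overline{A}\}$. The space is \emph{countably tight} at $x$ when each member of $\Omega_x$ includes a countable one. Stronger properties arise when the countable set has to be put together from small pieces of a sequence of members of $\Omega_x$. The sequence may be given in advance \cite{sakai} or revealed term by term by an opponent \cite{sch3}.

The size of the pieces will be indexed by the well-ordered set
$$\Lambda=\{1<2<3<\dots<f<\fin\}.$$
Given $\alpha\in\Lambda$ and families of sets $\mA$ and $\mB$, the game $\gn{\alpha}(\mA,\mB)$ runs as follows. In inning $n\in\omega$, \One{} plays some $A_n\in\mA$ and \Two{} answers with a finite set $F_n\subseteq A_n$. We require $|F_n|\le k$ if $\alpha$ is an integer $k$, and $|F_n|\le f(n)=n+1$ if $\alpha=f$. \Two{} wins if the \emph{outcome} $\bigcup_n F_n$ belongs to $\mB$, and \One{} wins if it does not. The principle $\sn{\alpha}(\mA,\mB)$ says that \Two{} can find winning answers to every sequence $(A_n)_{n\in\omega}$ given in advance. We write $P\uparrow\mathsf{G}$ when player $P$ has a winning strategy in $\mathsf{G}$, and we call $\mathsf{G}$ \emph{determined} when one of the players has one.

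For $\mA=\mB=\Omega_x$, this list accounts for all bounds fixed before the play. Every unbounded function gives the same principle and the same game as $f$, up to equivalence. Every bounded one gives the principle $\sn{1}$ and one of the games $\gn{k}$ (see \cite{salvador} and \cite[Propositions 3.1 and 3.3]{abd}). The games $\gn{k}$ themselves do not collapse:

\begin{thm}[Aurichi--Bella--Dias {\cite[Example 3.6]{abd}}]\label{thm.abd}
For every $k\ge1$ there is a countable space, with a single non-isolated point $x$, on which $\One\uparrow\gn{k}\Ox$ and $\Two\uparrow\gn{k+1}\Ox$.
\end{thm}

Each of the three properties
$$\sn{\alpha}\Ox,\qquad \One\not\,\uparrow\gn{\alpha}\Ox,\qquad \Two\uparrow\gn{\alpha}\Ox$$
becomes weaker as $\alpha$ grows. Let $\bs(X,x)$, $\bo(X,x)$ and $\bt(X,x)$, respectively, be the least $\alpha\in\Lambda$ for which they hold, with the value $\infty>\fin$ if there is no such $\alpha$. We call $(\bs,\bo,\bt)$ the \emph{type} of $X$ at $x$. Clearly $\bs\le\bo\le\bt$, and Theorem \ref{thm.abd} says that the types $(1,k+1,k+1)$ occur. The type also governs the game $\gn{\mathrm{bnd}}\Ox$ introduced later by Aurichi and Duzi \cite{duzi}: they proved that \One{} has a winning strategy in it exactly when $\bo\ge f$, and \Two{} exactly when $\bt<f$.

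The examples in \cite{abd} separate the above properties two at a time. Our main result describes all of their combinations.

\begin{thm}\label{main}
A triple $(\alpha,\beta,\gamma)$ of elements of $\Lambda\cup\{\infty\}$ is the type of some space at some point if and only if
$$\alpha\in\{1,f,\fin,\infty\},\qquad \alpha\le\beta\qquad\text{and}\qquad\gamma\in\{\beta,\infty\}.$$
Each such triple is realized by a countable space with a single non-isolated point. The types that occur in compact Hausdorff spaces of countable tightness are exactly those with $\alpha=1$, and each of these is realized by a compact space that is separable, scattered and bisequential.
\end{thm}

The condition on $\gamma$ is a new implication: an undetermined game and a game with a winning strategy for \Two{} never occur at the same point.

We also relate the games to products. A space $X$ is \emph{productively countably tight} at $x$ if $X\times Y$ is countably tight at $(x,y)$ whenever $Y$ is countably tight at $y$. Gruenhage \cite{gruen76} proved that this follows from $\Two\uparrow\gn{1}\Ox$, and Problem 2.13 of \cite{abd} asks whether $\gn{2}$ suffices. We show that every $\gn{k}$ does. The following known facts will be used.

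\begin{thm}[Malykhin \cite{malyhin}, Aurichi--Bella \cite{ab}]\label{known}
\mbox{}
\begin{itemize}
\item[$(a)$] A compact Hausdorff space of countable tightness is productively countably tight at each of its points.
\item[$(b)$] If a Tychonoff space is productively countably tight at $x$, then $\sn{1}\Ox$ holds.
\end{itemize}
\end{thm}

Section 2 contains the determinacy theorem and the solution of the problem just mentioned. Theorem \ref{main} is proved in Section 3, whose examples also settle Problems 2.11, 2.18 and 2.19 of \cite{abd}. In Section 4 we show that finite values of $\bt-1$ add up under products and vanish in topological groups. Section 5 applies the determinacy theorem to open covers, where it removes the Hausdorff hypothesis from a theorem of Crone, Fishman, Hiers and Jackson \cite{crone}, and ends with two problems.

We close this section with some conventions. Spaces are $T_1$, except in Section 5. We put $\NN=\omega\setminus\{0\}$, and ${}^{<\omega}A$ is the set of finite sequences in $A$. A strategy is a function of the opponent's previous moves. In $\gn{1}$ we may assume that \Two{} picks exactly one point per inning, since extra points never hurt \Two{} in our games. A space is \emph{Fr\'echet} at $x$ if each member of $\Omega_x$ contains a sequence converging to $x$. It is \emph{bisequential} at $x$ if each ultrafilter converging to $x$ includes a countable filter base converging to $x$. Items of \cite{abd} and \cite{crone} are numbered as in the arXiv versions.

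\section{Determinacy, $\sn{1}\Ox$ and productivity of countable tightness}

The first result uses no topology.

\begin{thm}\label{det}
Let $\mA$ and $\mB$ be nonempty families of subsets of a set $S$, with $\mB$ closed under taking supersets in $S$. If $\Two\uparrow\gn{\fin}(\mB,\mB)$, then $\gn{\alpha}(\mA,\mB)$ is determined for every $\alpha\in\Lambda$.
\end{thm}

\begin{proof}
Let $\varphi$ be a winning strategy for \Two{} in $\gn{\fin}(\mB,\mB)$, and suppose that $\One\not\,\uparrow\gn{\alpha}(\mA,\mB)$. For $s\in{}^{<\omega}\mB$, put
$$\mH_s=\{\varphi(s^\frown B):B\in\mB\}.$$
Let $\Gamma_s$ be the game with the same moves as $\gn{\alpha}(\mA,\mB)$ in which \Two{} wins if the outcome includes a member of $\mH_s$. The members of $\mH_s$ are finite, so every win of \Two{} is secured after finitely many innings. By the Gale--Stewart theorem \cite{gs}, open games on arbitrary sets of moves are determined; hence $\Gamma_s$ is determined.

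Each $B\in\mB$ includes a member of $\mH_s$, namely $\varphi(s^\frown B)$. A winning strategy for \One{} in $\Gamma_s$ would therefore be winning in $\gn{\alpha}(\mA,\mB)$. So \Two{} has a winning strategy $\psi_s$ in $\Gamma_s$.

Now \Two{} plays $\gn{\alpha}(\mA,\mB)$ in consecutive rounds, each made of a finite positive number of innings, and defines $B_j\in\mB$ at the end of round $j$. In round $j$, let $s=(B_0,\dots,B_{j-1})$. \Two{} follows $\psi_s$ as if the game had just begun. This is legal because the bound on the answers never decreases from one inning to the next. After finitely many innings, the points picked in this round include a set $\varphi(s^\frown B_j)$ with $B_j\in\mB$, and the round ends. The final outcome includes $\bigcup_{j}\varphi(B_0,\dots,B_j)\in\mB$, so it belongs to $\mB$.
\end{proof}

\begin{corol}\label{t=o}
If $\bt(X,x)\neq\infty$, then $\bt(X,x)=\bo(X,x)$. \qed
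\end{corol}

In order to reach products, we apply Theorem \ref{det} with a filter base in the role of $\mA$. The diagonalization below is the usual one for selective coideals (cf.\ \cite{mathias}); the strategy of \Two{} is what lets us carry it out from $\sn{1}\Ox$.

\begin{lemma}\label{filter}
Suppose that $\Two\uparrow\gn{\fin}\Ox$ and that $\sn{1}\Ox$ holds. Then $\Two\uparrow\gn{1}(\mF,\Omega_x)$ for every filter base $\mF\subseteq\Omega_x$.
\end{lemma}

\begin{proof}
If $x\in\bigcap\mF$, then \Two{} wins by picking $x$. So fix $F_0\in\mF$ with $x\notin F_0$. By Theorem \ref{det}, it is enough to defeat an arbitrary strategy $\sigma$ of \One{}. Giving it arbitrary values at illegal positions, we regard $\sigma$ as a function from ${}^{<\omega}X$ to $\mF$.

Since $X$ is countably tight at $x$, closing off in $\omega$ steps gives a countable $C\subseteq F_0$ such that $C\cap\bigcap_{s\in P}\sigma(s)\in\Omega_x$ for every finite nonempty $P\subseteq{}^{<\omega}C$. The set $C$ is infinite, and we identify it with $\omega$. Let $D_n$ be the set of those $m>n$ that belong to $\sigma(s)$ for every strictly increasing sequence $s$ in $\{0,\dots,n\}$, the empty one included. Then $(D_n)_{n\in\omega}$ is a decreasing sequence in $\Omega_x$.

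Applying $\sn{1}\Ox$ to this sequence, we get $E\in\Omega_x$ such that $E\subseteq D_0$ and each $E\setminus D_n$ is finite. Choose $0=m_0<m_1<\cdots$ so that
$$\{e\in E:e\ge m_{j+1}\}\subseteq D_{m_j}\quad\text{for all }j,$$
and put $E_j=E\cap[m_j,m_{j+1})$.

\smallskip
\textbf{Claim.} There are pairwise disjoint sets $P_n\subseteq\omega$, for $n\in\omega$, such that $\bigcup_{j\in P_n}E_j\in\Omega_x$ for every $n$.
\smallskip

To see this, interleave $\omega$ plays of $\gn{\fin}\Ox$ in which \Two{} follows a winning strategy. At each turn of the $n$-th play, let $L$ be the finite set of indices distributed so far. Let \One{} play $E\setminus\bigcup_{j\in L}E_j$, and put into $P_n$ every $j$ such that $E_j$ meets the answer. Then $\bigcup_{j\in P_n}E_j$ includes the outcome of the $n$-th play, which proves the Claim.

Applying $\sn{1}\Ox$ to the sets in the Claim, we get a subset $Z\in\Omega_x$ of $E$ with at most one point in each $E_j$. Passing to one of two halves of $Z$, we may assume that all $j$ with $Z\cap E_j\ne\emptyset$ have the same parity. Let $z_0<z_1<\cdots$ list $Z$. Then $z_0\in D_0\subseteq\sigma(\emptyset)$. If $z_i\in E_j$, then $z_i<m_{j+1}$ and $z_{i+1}\ge m_{j+2}$, so
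$$z_{i+1}\in D_{m_{j+1}}\subseteq\sigma(z_0,\dots,z_i).$$
Thus \Two{} can legally pick $z_0,z_1,\dots$ against $\sigma$, and wins by doing so.
\end{proof}

In the next proof, the sets $R_s$ of possible answers are a device of Galvin \cite{galvin}, and the countable tree of positions is used as in \cite{gruen76}. The implication $(a)\Rightarrow(c)$ is a relative of Todorcevic's theorem that the selective coideals of analytic ideals are bisequential (see \cite[Chapter 7]{tod}). For $(d)\Rightarrow(a)$, compare \cite{arh-bella}.

\begin{thm}\label{pct}
If $\Two\uparrow\gn{\fin}\Ox$ on $X$, then the following are equivalent:
\begin{itemize}
\item[$(a)$] $\sn{1}\Ox$ holds;
\item[$(b)$] $X$ is productively countably tight at $x$;
\item[$(c)$] every countable subspace of $X$ containing $x$ is bisequential at $x$;
\item[$(d)$] $X$ is Fr\'echet at $x$.
\end{itemize}
\end{thm}

\begin{proof}
We first fix some notation under assumption $(a)$. Given a filter base $\mF\subseteq\Omega_x$, Lemma \ref{filter} provides a winning strategy $\psi$ for \Two{} in $\gn{1}(\mF,\Omega_x)$. For $s\in{}^{<\omega}\mF$, the set of points
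$$R_s=\{\psi(s^\frown F):F\in\mF\}$$
meets every member of $\mF$. For each $u\in R_s$, fix a one-step extension $s*u$ of $s$ with $\psi(s*u)=u$. Since $\psi$ is winning,
\begin{equation}\tag{$\dagger$}
\text{if $s_0=\emptyset$, $u_n\in R_{s_n}$ and $s_{n+1}=s_n*u_n$ for all $n$, then $\{u_n:n\in\omega\}\in\Omega_x$.}
\end{equation}

$(a)\Rightarrow(b)$. Let $Y$ be countably tight at $y$, and let $A\subseteq X\times Y$ have $(x,y)$ in its closure. Take
$$\mF=\{\pi_X[A\cap(X\times V)]:V\text{ is a neighbourhood of }y\}.$$
As $R_s$ meets every member of $\mF$, the point $y$ is in the closure of $\pi_Y[A\cap(R_s\times Y)]$. Choose a countable $C_s\subseteq A\cap(R_s\times Y)$ with $y\in\overline{\pi_Y[C_s]}$. Let $\Sigma$ be the smallest set that contains $\emptyset$ and contains $s*u$ whenever $s\in\Sigma$ and $u\in\pi_X[C_s]$. Then $C=\bigcup_{s\in\Sigma}C_s$ is a countable subset of $A$.

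Let $U\times V$ be a neighbourhood of $(x,y)$. Starting from $s_0=\emptyset$, choose $(u_n,v_n)\in C_{s_n}$ with $v_n\in V$, and put $s_{n+1}=s_n*u_n$. By $(\dagger)$, some $u_n$ lies in $U$. Hence $C$ meets $U\times V$.

$(b)\Rightarrow(a)$. Both properties depend only on the neighbourhood filter of $x$. Isolating all other points makes $X$ Tychonoff, so Theorem \ref{known}$(b)$ applies.

$(a)\Rightarrow(c)$. The hypotheses pass to subspaces containing $x$, so we may assume that $X$ is countable. Let $\mF$ be an ultrafilter converging to $x$. Each $R_s$ meets all members of $\mF$, and so belongs to $\mF$. Let $\Sigma$ be the smallest set that contains $\emptyset$ and contains $s*u$ whenever $s\in\Sigma$ and $u\in R_s$; it is countable. Every neighbourhood $U$ of $x$ includes $R_s$ for some $s\in\Sigma$, since otherwise we could choose all the $u_n$ in $(\dagger)$ outside $U$. The finite intersections of these sets $R_s$ form the required filter base.

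$(c)\Rightarrow(d)$. Each $A\in\Omega_x$ includes a countable $C\in\Omega_x$. The subspace $C\cup\{x\}$ is bisequential at $x$, hence Fr\'echet at $x$.

$(d)\Rightarrow(a)$. Let $A_n\in\Omega_x$ for $n\in\omega$; we may assume that no $A_n$ contains $x$. There are finite sets $F_n\subseteq A_n$ whose union is in $\Omega_x$, and this union contains an injective sequence converging to $x$. Some subsequence has its terms in sets $F_n$ with pairwise distinct indices. Select these terms, and select arbitrary points from the remaining $A_n$.
\end{proof}

Since $\Two\uparrow\gn{k}\Ox$ implies $\sn{k}\Ox$, which is equivalent to $\sn{1}\Ox$, we obtain a positive answer to Problem 2.13 of \cite{abd}.

\begin{corol}\label{gk}
If $\Two\uparrow\gn{k}\Ox$ for some $k\in\NN$, then all four conditions of Theorem \ref{pct} hold. In particular, $X$ is productively countably tight and Fr\'echet at $x$. \qed
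\end{corol}

Here $k$ cannot be replaced by $f$, as the space of type $(f,f,f)$ in Example \ref{columns} will show.

\section{All the differences between the games}

We realize the types in Theorem \ref{main} by gluing together a few basic spaces.

\begin{lemma}\label{glue}
If $X=X_0\cup X_1$ and $x\in X_0\cap X_1$, then the type of $X$ at $x$ is the coordinatewise maximum of the types of $X_0$ and $X_1$ at $x$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Lambda$. The three properties that define the type pass to subspaces containing $x$. We check that each of them holds in $X$ if it holds in both $X_0$ and $X_1$. For $A\in\Omega_x$, fix $i(A)\in\{0,1\}$ with $A\cap X_{i(A)}\in\Omega_x$. Recall that an answer of legal size in one inning has legal size in all later innings.

For $\sn{\alpha}$, pass to a subsequence on which $i(A_n)$ is a constant $i$, and select from the traces on $X_i$. For the property $\Two\uparrow\gn{\alpha}$, let \Two{} run one auxiliary play on each $X_i$, treating a move $A$ as the move $A\cap X_{i(A)}$ of the play on $X_{i(A)}$. One of the two plays is infinite, and its outcome is in $\Omega_x$.

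Finally, suppose that $\sigma$ is a winning strategy for \One{} on $X$. Shrinking its moves, we may assume that each is included in $X_0$ or in $X_1$. If there is a position from which on all moves of $\sigma$ are included in $X_0$, then \One{} wins on $X_0$ by starting from that position. Otherwise, every position extends to one at which the move of $\sigma$ is included in $X_1$. Then \One{} wins on $X_1$ by inserting, before each real inning, fictitious answers of \Two{} that lead to such a position. In both cases, the real outcome is a subset of the outcome of a play that follows $\sigma$.
\end{proof}

Our basic spaces are built from the fat branches of \cite[Example 3.6]{abd}, which go back to \cite{sch3}. We let the width of the branches vary, and we compactify.

Let $Q$ be the set of nonempty finite subsets of $\omega$. Given $w:{}^{<\omega}Q\to\NN\cup\{\infty\}$, consider the tree
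$$T=\{t\in{}^{<\omega}Q:|t(i)|\le w(t\res i)\text{ for all }i<|t|\}$$
and its set $[T]$ of infinite branches. Put $S=T\times\omega$. For $t\in T$ and $g\in[T]$, put
$$N_t=\{t\}\times\omega,\qquad C_t=\bigcup_{t\subseteq u\in T}N_u,\qquad B_g=\bigcup_{n\in\omega}\{g\res n\}\times g(n).$$
If $t\subseteq g$, then $B_g\setminus C_t$ is finite; otherwise $B_g\cap C_t=\emptyset$. Hence the infinite sets $B_g$ are pairwise almost disjoint.

For $\mG\subseteq[T]$, topologize $S\cup\mG$ as a Mr\'owka space: points of $S$ are isolated, and a basic neighbourhood of $g\in\mG$ consists of $g$ and a cofinite subset of $B_g$. Let $K(w,\mG)=S\cup\mG\cup\{p\}$ be its one-point compactification, and let $X(w,\mG)$ be the countable subspace $S\cup\{p\}$. We omit $\mG$ from the notation when $\mG=[T]$. A set fails to be in $\Omega_p$ exactly when it is covered by a finite subset of $S$ and finitely many sets $B_g\cup\{g\}$ with $g\in\mG$. In particular, $N_t\in\Omega_p$ for all $t\in T$.

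\begin{lemma}\label{compact}
The compact Hausdorff space $K(w,\mG)$ is separable, scattered and bisequential. It has the same type at $p$ as $X(w,\mG)$, and the first coordinate of this type is $1$.
\end{lemma}

\begin{proof}
The space is clearly separable, scattered, and first-countable at all points other than $p$. At $p$ we use the standard argument for the Cantor tree. Let $\mU$ be an ultrafilter converging to $p$, and put $\widehat C_t=C_t\cup\{g\in\mG:t\subseteq g\}$. At most one $h\in\mG$ satisfies $\widehat C_{h\res n}\in\mU$ for all $n$. Consider the complements of the following sets: the singletons of $S$, the sets $\widehat C_t\notin\mU$, and $B_h\cup\{h\}$ if $h$ exists. These are countably many members of $\mU$. Each $B_g\cup\{g\}$ with $g\in\mG$ misses a finite intersection of them, so their finite intersections converge to $p$.

In particular, $K(w,\mG)$ has countable tightness, so $\bs=1$ by Theorem \ref{known}. The subspace $\mG\cup\{p\}$ has type $(1,1,1)$ at $p$, because there \Two{} wins by picking $p$ or a new point in each inning. Now apply Lemma \ref{glue}.
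\end{proof}

\begin{example}\label{trees}
The spaces $X(w)$ and $K(w)$ have the following types at $p$:
\begin{itemize}
\item[$(a)$] $(1,k+1,k+1)$, if $w$ is constant with value $k\in\NN$;
\item[$(b)$] $(1,f,f)$, if $w(\emptyset)=1$ and $w(t)=1+\max t(0)$ for $t\neq\emptyset$;
\item[$(c)$] $(1,\fin,\fin)$, if $w(t)=|t|+1$;
\item[$(d)$] $(1,\infty,\infty)$, if $w$ is constant with value $\infty$.
\end{itemize}
\end{example}

The countable spaces in $(a)$ and $(d)$ are essentially those of \cite{abd} and \cite{sch3}.

\begin{proof}
By Lemma \ref{compact}, we may work in $X(w)$. Consider this strategy for \One{}: at a node $t$, play $N_t$, and after the answer $\{t\}\times F$ move to the node $t^\frown F$ (using $\{0\}$ in place of an empty $F$). As long as the answers respect the bound $w$, the outcome lies in a single $B_g$. Started at the root, this strategy wins $\gn{k}$ in case $(a)$, $\gn{f}$ in case $(c)$ and $\gn{\fin}$ in case $(d)$. In case $(b)$ it wins any given $\gn{k}$ when started at the node $(\{k\})$.

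It remains to find strategies for \Two{} in cases $(a)$--$(c)$, where $w$ has finite values. We may assume that the moves of \One{} omit $p$. Let $\tau\subseteq T$ be a nonempty finite set of nodes of the same positive length, and put
$$w_\tau=\sup\{w(u):u\in T\text{ extends a member of }\tau\}.$$
Let $\mI_\tau$ be the family of all sets $\bigcup_{t\in\tau}B_{g_t}$, where $t\subseteq g_t\in[T]$ for each $t\in\tau$. The sets $B_g$ cover $S$, and finitely many distinct branches separate at some level. Hence every subset of $S$ that is not in $\Omega_p$ is included in a member of some $\mI_\tau$.

\smallskip
\textbf{Claim.} For each $\tau$, every $A\subseteq S$ in $\Omega_p$ has a finite subset $F$, with $|F|\le w_\tau+1$, that is included in no member of $\mI_\tau$.
\smallskip

All members of $\mI_\tau$ are included in $E\cup\bigcup_{t\in\tau}C_t$, where $E$ is the finite set $\bigcup_{t\in\tau}\bigcup_{i<|t|}\{t\res i\}\times t(i)$. If $A$ has a point outside this union, that point suffices. Otherwise, $A'=A\cap C_t\in\Omega_p$ for some $t\in\tau$. Each member of $\mI_\tau$ meets $C_t$ inside a single $B_g$, so it is enough to find $F\subseteq A'$ of the required size that lies in no $B_g$.

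This is possible if some two points of $A'$ lie in no common $B_g$, or if $|A'\cap N_u|>w(u)$ for some $u$. Suppose that neither happens. Then the nodes $u$ with $A'\cap N_u\ne\emptyset$ form a chain. The chain is infinite, because $A'$ is infinite and each $A'\cap N_u$ is finite. Moreover, if $(u,i),(v,j)\in A'$ and $u\subsetneq v$, then $i\in v(|u|)$. Thus $A'\subseteq B_g$, where $g$ is the union of the chain. This contradicts $A'\in\Omega_p$ and proves the Claim.

There are countably many sets $\tau$. \Two{} reserves a different inning for each of them, and answers in that inning as in the Claim. The outcome is then in $\Omega_p$. This is a strategy in $\gn{k+1}$ in case $(a)$, and in $\gn{\fin}$ in case $(c)$. In case $(b)$ each $w_\tau$ is finite, so reserving an inning $n\ge w_\tau$ for $\tau$ gives a strategy in $\gn{f}$.
\end{proof}

For undetermined games we keep only a Bernstein set of branches, as in \cite[Example 2.11]{gruen06} and \cite[Example 3.10]{abd}. Thanks to Corollary \ref{t=o}, only $\gn{1}$ has to be examined.

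\begin{example}\label{bernstein}
Let $w$ be constant with value $1$, so that $[T]$ is a copy of the Baire space. If $\mG\subseteq[T]$ is uncountable and includes no Cantor set, then $X(w,\mG)$ and $K(w,\mG)$ have type $(1,1,\infty)$ at $p$.
\end{example}

\begin{proof}
We show that $\gn{1}(\Omega_p,\Omega_p)$ is undetermined on $X(w,\mG)$.

Suppose that $\sigma$ is a winning strategy for \One{}. Its moves omit $p$, and the sequences of legal answers to it form a closed set $P\subseteq{}^{\omega}S$. The set
$$\mH=\{g\in[T]:B_g\cap\operatorname{ran}(z)\text{ is infinite for some }z\in P\}$$
is analytic. As $\sigma$ is winning and the sets $B_g$ are almost disjoint, $\mH\subseteq\mG$. Every uncountable analytic set includes a Cantor set, so $\mH\subseteq\{g_n:n\in\omega\}$ for some $g_n\in\mG$. In inning $n$, let \Two{} pick a new point outside $B_{g_0}\cup\dots\cup B_{g_n}$. The outcome is infinite and not in $\Omega_p$, so it has infinite intersection with some $B_g$. Then $g\in\mH$, although $g$ differs from every $g_n$, a contradiction.

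Suppose now that $\psi$ is a winning strategy for \Two{}. Each set $R_s=\{\psi(s^\frown A):A\in\Omega_p\}$ meets all members of $\Omega_p$, so it is a neighbourhood of $p$. As in the proof of $(a)\Rightarrow(c)$ in Theorem \ref{pct}, countably many of these sets form a local base at $p$. But the complement of a neighbourhood of $p$ includes only finitely many sets $B_g$, and $\mG$ is uncountable. So there is no countable local base at $p$.
\end{proof}

The last basic spaces are those in which $\sn{1}$ fails. The first is Example 3.7 of \cite{salvador} (see also \cite[Example 3.5]{abd}), the second is a variant of it, and the third is the sequential fan.

\begin{example}\label{columns}
Each of the types $(f,f,f)$, $(\fin,\fin,\fin)$ and $(\infty,\infty,\infty)$ is realized by a countable space with a single non-isolated point.
\end{example}

\begin{proof}
Take $(\omega\times\omega)\cup\{p\}$, with all points other than $p$ isolated. For $A\subseteq\omega\times\omega$, let $c_n(A)=|A\cap(\{n\}\times\omega)|$. In the three respective cases, declare the complement of $A$ to be a neighbourhood of $p$ when
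$$\sup_n c_n(A)<\infty,\qquad \sup_n\frac{c_n(A)}{n+1}<\infty,\qquad\text{every $c_n(A)$ is finite}.$$
The sequence of columns $\{n\}\times\omega$ refutes $\sn{1}$, $\sn{f}$ and $\sn{\fin}$, respectively. In the first space, \Two{} wins $\gn{f}$ by picking $j+1$ points from one column in inning $j$. In the second, \Two{} wins $\gn{\fin}$ by picking in inning $j$ a finite set $F$ with $c_n(F)>j(n+1)$ for some $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The three conditions are necessary by the equivalence of $\sn{k}$ with $\sn{1}$, the inequality $\bs\le\bo$, and Corollary \ref{t=o}. In a compact Hausdorff space of countable tightness, $\bs=1$ by Theorem \ref{known}.

Let $(\alpha,\beta,\gamma)$ satisfy the conditions. A convergent sequence has type $(1,1,1)$ at its limit. Together with Examples \ref{columns} and \ref{trees}, this provides countable spaces of types $(\alpha,\alpha,\alpha)$ and $(1,\beta,\beta)$, each with a single non-isolated point. If $\gamma=\infty$, take also the countable space of Example \ref{bernstein}. Form the topological sum of these spaces and identify their distinguished points. By Lemma \ref{glue}, the result has type $(\alpha,\beta,\gamma)$.

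If $\alpha=1$, do the same with the spaces $K(w,\mG)$ in place of $X(w,\mG)$. Gluing finitely many spaces at a point preserves the properties of being compact Hausdorff, separable, scattered and bisequential.
\end{proof}

\begin{remark}
The space $K(w)$ of Example \ref{trees}$(d)$ is compact and bisequential, and on it $\One\uparrow\gn{\fin}(\Omega_p,\Omega_p)$. So \One{} can have a winning strategy in $\gn{\fin}$ on a compact space of countable tightness, and in $\gn{1}$ on a bisequential space. This answers Problems 2.11 and 2.18 of \cite{abd}. For $w$ constant with value $1$, the space $K(w)$ is that of \cite[Example 2.10]{abd} with one isolated point removed. That space is therefore bisequential, which answers Problem 2.19.
\end{remark}

\section{Products and topological groups}

Gruenhage \cite{gruen76} showed that the property $\Two\uparrow\gn{1}\Ox$ is preserved by finite, and even countable, products. For two factors, this is the case $k=l=0$ of an exact formula.

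\begin{thm}\label{product}
Let $k,l\in\omega$. If $\bt(X,x)=k+1$ and $\bt(Y,y)=l+1$, then
$$\bt(X\times Y,(x,y))=k+l+1.$$
\end{thm}

\begin{proof}
We begin with the lower bound. If $k=0$ or $l=0$, it holds because the factors embed in the product. Otherwise, by Corollary \ref{t=o}, \One{} has winning strategies in $\gn{k}$ on $X$ and in $\gn{l}$ on $Y$. In $\gn{k+l}$ on $X\times Y$, let \One{} play the product of their moves. \One{} splits each answer as $F'\cup F''$ with $|F'|\le k$ and $|F''|\le l$, and feeds $\pi_X[F']$ to the first strategy and $\pi_Y[F'']$ to the second. The two auxiliary outcomes miss neighbourhoods $U$ of $x$ and $V$ of $y$, respectively. So the real outcome misses $U\times V$.

For the upper bound, we first check that $X\times Y$ is Fr\'echet at $(x,y)$. By Corollary \ref{gk}, each member of $\Omega_{(x,y)}$ includes a countable member $A$. Take an ultrafilter that contains $A$ and converges to $(x,y)$. Its two projections are ultrafilters containing countable sets. By Corollary \ref{gk} again, they contain decreasing sequences of sets $(P_n)$ and $(Q_n)$ converging to $x$ and $y$, respectively. Any choice of points in the nonempty sets $A\cap(P_n\times Q_n)$ converges to $(x,y)$.

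Let $\varphi$ and $\psi$ be winning strategies for \Two{} in $\gn{k+1}$ on $X$ and in $\gn{l+1}$ on $Y$.

\smallskip
\textbf{Claim.} Let $s\in{}^{<\omega}\Omega_x$, $t\in{}^{<\omega}\Omega_y$ and $A\in\Omega_{(x,y)}$. There is $F\subseteq A$ with $|F|\le k+l+1$ such that, whenever $F\cap(U\times V)=\emptyset$, either $\pi_X[F]\setminus U$ includes a set of the form $\varphi(s^\frown B)$, or $\pi_Y[F]\setminus V$ includes a set of the form $\psi(t^\frown B')$.
\smallskip

Take a sequence of points $(u_n,v_n)\in A$ converging to $(x,y)$. Colour each $(k+1)$-element set $a\subseteq\omega$ red if $\{u_n:n\in a\}$ includes some $\varphi(s^\frown B)$, and blue otherwise. Every infinite $M\subseteq\omega$ has a red subset, as we see by taking $B=\{u_n:n\in M\}\in\Omega_x$. By Ramsey's theorem, there is an infinite $M$ all of whose $(k+1)$-element subsets are red. Shrinking $M$ in the same way, we may also assume that $\{v_n:n\in b\}$ includes some $\psi(t^\frown B')$ for every $(l+1)$-element set $b\subseteq M$.

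Fix $k+l+1$ indices in $M$, and let $F$ consist of the corresponding points. If $F$ misses $U\times V$, then $u_n\notin U$ for $k+1$ of these indices, or $v_n\notin V$ for $l+1$ of them. This proves the Claim.

During the play, \Two{} keeps growing finite sets $\Sigma\subseteq{}^{<\omega}\Omega_x$ and $\Sigma'\subseteq{}^{<\omega}\Omega_y$, both initially $\{\emptyset\}$, and a queue listing $\Sigma\times\Sigma'$. In each inning, \Two{} takes the first pair $(s,t)$ in the queue and answers with the set $F$ given by the Claim. For each subset of $\pi_X[F]$ of the form $\varphi(s^\frown B)$, one such position $s^\frown B$ is added to $\Sigma$. The set $\Sigma'$ is enlarged in the same way, using $\pi_Y[F]$, $\psi$ and $t$. Then $(s,t)$ and the new pairs go to the end of the queue. Thus every pair that ever appears is treated.

Suppose that the outcome misses a neighbourhood $U\times V$ of $(x,y)$. Call a position that enters $\Sigma$ \emph{bad} if all answers of $\varphi$ along it miss $U$. The empty position is bad. Since $\varphi$ is winning, there is a bad $s$ such that no bad one-step extension of $s$ ever enters $\Sigma$. Choose $t$ likewise for $\Sigma'$, $\psi$ and $V$. When $(s,t)$ is treated, the Claim yields a bad one-step extension of $s$ or of $t$, a contradiction.
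\end{proof}

So the whole hierarchy of Theorem \ref{thm.abd} is generated by any example of its first step.

\begin{corol}
If $\bt(X,x)=2$ and $k\in\NN$, then $X^k$ has type $(1,k+1,k+1)$ at $(x,\dots,x)$. \qed
\end{corol}

No such example is a topological group. Collapses of the games $\gn{k}$ in function spaces were studied in \cite{mezabarba}; the next theorem needs only the group structure.

\begin{thm}\label{groups}
Let $G$ be a topological group with identity $e$. If $\Two\uparrow\gn{\fin}(\Omega_e,\Omega_e)$ and $\sn{1}(\Omega_e,\Omega_e)$ holds, then $\Two\uparrow\gn{1}(\Omega_e,\Omega_e)$. In particular, the properties $\Two\uparrow\gn{k}(\Omega_e,\Omega_e)$, for $k\in\NN$, are all equivalent.
\end{thm}

\begin{proof}
By Theorem \ref{pct}, every countable subgroup $H$ of $G$ is bisequential at $e$. It is known that $H$ is then first-countable \cite{am}; we recall the argument. Take an ultrafilter that converges to $e$ and contains all dense open subsets of $H$. It includes a filter base $\{P_n:n\in\omega\}$ converging to $e$. The sets $W_n=\operatorname{int}\overline{P_n}$ are nonempty, and by regularity each neighbourhood of $e$ includes one of them. So the sets $W_nW_n^{-1}$ form a local base at $e$.

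Suppose that \One{} has a winning strategy in $\gn{1}(\Omega_e,\Omega_e)$. By countable tightness, we may shrink its moves to countable sets. It then has only countably many moves, so they all lie in a countable subgroup. There \Two{} defeats it by first-countability, a contradiction. Hence $\bo(G,e)=1$, and Corollary \ref{t=o} applies.
\end{proof}

The corresponding collapse for \One{} is not provable. The next example is the only place where we go beyond ZFC.

\begin{example}\label{ch}
Assume the Continuum Hypothesis. For each $k\in\NN$, there is a countable topological group of type $(1,k+1,\infty)$.
\end{example}

\begin{proof}
Take $S$, $N_t$ and $B_g$ from Example \ref{trees}$(a)$. Let $G$ be the vector space with basis $S$ over the two-element field. Let $J$ be the ideal on $G$ generated by the translates $z+B_g$, and let $J^+=\mathcal{P}(G)\setminus J$. Distinct translates of $S$ have at most two common points. Hence, for $A\subseteq S$, we have $z+A\in J^+$ if and only if $A\in\Omega_p$.

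We claim that $\Two\uparrow\gn{k+1}(J^+,J^+)$. List $G$ as $\{z_i:i\in\omega\}$, and put $S_i=(z_i+S)\setminus\bigcup_{j<i}(z_j+S)$. These sets partition $G$, and each member of $J$ meets only finitely many of them. If the move $A$ of \One{} meets some $S_i$ from which nothing has been picked, \Two{} picks a point there. Otherwise $A\cap S_i\in J^+$ for some $i$, and \Two{} answers this set in an auxiliary play on $z_i+S$, using a translate of the strategy from Example \ref{trees}$(a)$. Either the outcome meets infinitely many $S_i$, or some auxiliary play is infinite. In both cases the outcome is in $J^+$.

Apply Corollary \ref{gk} to the discrete set $G$ with one point added, whose neighbourhoods are the complements of the members of $J$. It shows that each $A\in J^+$ has an infinite subset $A^*$ meeting every member of $J$ in a finite set.

List $\{D\in J:0\notin D\}$ as $\{D_\xi:\xi<\omega_1\}$. List as $\{\sigma_\xi:\xi<\omega_1\}$ all functions that assign a subset of $G$ to each finite sequence of finite subsets of $G$. We construct sets $P_\xi\subseteq G$ and subgroups $H_\xi$ with $H_\xi\cap D_\xi=\emptyset$. For $\xi\le\omega_1$, let $\mB_\xi$ consist of $G$ and the finite intersections of the $H_\eta$ with $\eta<\xi$. Call $A$ \emph{$\xi$-large} if $A\cap U\in J^+$ for all $U\in\mB_\xi$. We require that all $N_t$, and all $P_\eta$ with $\eta<\xi$, be $\xi$-large. This holds for $\xi=0$ and is preserved at limit stages.

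At stage $\xi<\omega_1$, put $P_\xi=G$ unless all values of $\sigma_\xi$ are $\xi$-large. If they are, let \Two{} play against $\sigma_\xi$, reserving infinitely many innings for each $U\in\mB_\xi$. In the innings reserved for $U$, \Two{} applies a winning strategy in $\gn{k+1}(J^+,J^+)$ to the traces of the moves on $U$. Let $P_\xi$ be the outcome. In both cases $P_\xi$ is $\xi$-large.

Next, let $(Z_n)_{n\in\omega}$ list, each infinitely often, the sets $(A\cap U)^*$, where $U\in\mB_\xi$ and $A$ is some $N_t$ or some $P_\eta$ with $\eta\le\xi$. Put $L_0=\{0\}$. Given a finite subgroup $L_n$ that misses $D_\xi$, pick $z\in Z_n$ outside the set $L_n\cup(D_\xi+L_n)\in J$, and put $L_{n+1}=L_n\cup(z+L_n)$. The subgroup $H_\xi=\bigcup_nL_n$ misses $D_\xi$. It meets each $Z_n$ in an infinite set, hence in a member of $J^+$. So the requirement holds for $\xi+1$.

The family $\mB_{\omega_1}$ is a local base at $0$ for a Hausdorff group topology on $G$. A set $A$ with $0\notin A$ is in $\Omega_0$ if and only if it is $\omega_1$-large. In particular, $N_t\in\Omega_0$ and $B_g\notin\Omega_0$, so \One{} wins $\gn{k}$ as in Example \ref{trees}. A winning strategy for \One{} in $\gn{k+1}$ would only use sets omitting $0$, and these are $\omega_1$-large. Extended by the value $G$ at illegal positions, it would be some $\sigma_\xi$, and it would lose the play with outcome $P_\xi\in\Omega_0$. Thus $\bo=k+1$ and $\bs=1$. By Theorem \ref{groups}, $\bt=\infty$.
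\end{proof}

\section{Covering games and open problems}

Theorem \ref{det} applies to many pairs other than $\Ox$. Let $\mO$ be the family of open covers of a space. For $h\in{}^{\omega}\NN$, let $\gn{h}(\mO,\mO)$ be the game in which \Two{} picks at most $h(n)$ sets in inning $n$. In the \emph{restricted Menger game} of \cite{crone}, \Two{} instead announces a positive bound at the start of each inning, before seeing the cover. Two games are \emph{equivalent} if each player has a winning strategy in one of them exactly when that player has one in the other.

Problem 4.5 of \cite{abd} asks whether the games $\gn{h}(\mO,\mO)$ can differ. Crone, Fishman, Hiers and Jackson \cite[Theorem 2.1]{crone} proved that on Hausdorff spaces they are all equivalent to the restricted Menger game. They asked whether the separation axiom can be dropped \cite[Question 3.1]{crone}. It can. The part of the proof below that concerns \One{} is theirs.

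\begin{thm}\label{covers}
On an arbitrary topological space, $\Two\uparrow\gn{1}(\mO,\mO)$ if and only if $\Two\uparrow\gn{\fin}(\mO,\mO)$ and $\sn{1}(\mO,\mO)$ holds. Moreover, the restricted Menger game and all the games $\gn{h}(\mO,\mO)$, for $h\in{}^{\omega}\NN$, are equivalent to $\gn{1}(\mO,\mO)$.
\end{thm}

\begin{proof}
By Pawlikowski's theorem \cite{paw} (see also \cite{st}), in every space $\sn{1}(\mO,\mO)$ is equivalent to $\One\not\,\uparrow\gn{1}(\mO,\mO)$. The first assertion therefore follows from Theorem \ref{det}, applied with $S$ the topology and $\mA=\mB=\mO$.

For the second, suppose first that a sequence of covers witnesses the failure of $\sn{1}(\mO,\mO)$. In an inning with bound $m$, let \One{} play the common refinement of the next $m$ unused covers of the sequence. The sets picked by \Two{} are then included in members of pairwise different terms of the sequence, so they do not cover the space. Hence \One{} has a winning strategy in all of the games.

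Suppose now that $\sn{1}(\mO,\mO)$ holds. Then \One{} has no winning strategy in $\gn{1}(\mO,\mO)$, and so has none in the other games. If \Two{} has a winning strategy in one of them, then $\Two\uparrow\gn{\fin}(\mO,\mO)$. By the first assertion, $\Two\uparrow\gn{1}(\mO,\mO)$, so \Two{} has a winning strategy in all of them.
\end{proof}

Theorem \ref{main} completes the list of types for arbitrary spaces and for compact spaces of countable tightness. For topological groups, Section 4 gives only part of the list, and we do not know the answers to the following.

\begin{prob}
Is there, in ZFC, a topological group on which $\One\uparrow\gn{1}(\Omega_e,\Omega_e)$ but $\One\not\,\uparrow\gn{2}(\Omega_e,\Omega_e)$?
\end{prob}

\begin{prob}
Is there a topological group of type $(f,f,f)$?
\end{prob}

\end{document}
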